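\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\cross}{\operatorname{cr}}
\newcommand{\sg}{\{\pm\}}
\newcommand{\thmMain}{There is a constant $\gamma>0$ such that, for all sufficiently large $n$ and all $1\le k<\lfloor n/2\rfloor$, every deterministic algorithm that decides $k$-edge connectivity on simple $n$-node graphs in the distributed sketching model has a worst case message length of at least
\[
\gamma\Bigl(\sqrt n+k\log\frac nk\Bigr)\quad\text{if }k\le n/4,
\qquad\text{and}\qquad
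\gamma\bigl(\sqrt n+n-2k\bigr)\quad\text{if }k>n/4 .
\]}

\title{Deterministic Lower Bounds for Connectivity and for the Full Range of $k$-Edge Connectivity in the Distributed Sketching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distributed sketching model, each of the $n$ nodes of a graph sees its own neighbors and sends one message to a referee. We ask how long these messages must be if the referee has to decide, deterministically, whether the graph is $k$-edge connected.

We prove that $\Omega(\sqrt n)$ bits are necessary for every $1\le k<\lfloor n/2\rfloor$. For all larger $k$, one bit suffices. The case $k=1$ improves the $\Omega(n^{1/3})$ bound of Robinson and Tan (2026) for connectivity, and we obtain the same improvement for spanning tree construction. We also prove a bound of $\Omega(k\log(n/k))$ for $k\le n/4$ and of $\Omega(n-2k)$ for $k>n/4$, where previously $\Omega(k)$ had been stated for $k=O(\sqrt n)$. This determines the complexity as $\Theta(n)$ whenever $\varepsilon n\le k\le(1/2-\varepsilon)n$ for a constant $\varepsilon>0$.

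Our proofs first find two inputs with identical messages, and only afterwards choose the cut that separates their answers. Whether connectivity requires $\Omega(n)$ bits remains open. We prove the corresponding optimal bound for real linear sketches of weighted graphs.
\end{abstract}

\newpage
\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

The distributed graph sketching model~\cite{BMN11} has one player for each node of an $n$-node graph, and a referee who sees no part of the graph. A node knows its own ID and the IDs of its neighbors. From these it computes a single message, its \emph{sketch}, and the referee must produce the output from the $n$ sketches. The cost of an algorithm is the length of the longest sketch. Every problem can be solved with $n-1$ bits per node, by sending rows of the adjacency matrix. What makes lower bounds difficult is that each edge is seen by both of its endpoints, so that changing the input of one node also changes the inputs of others.

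\subsection{Randomized Bounds for Connectivity Problems}

With shared randomness, the sketches of Ahn, Guha, and McGregor~\cite{AGM12} yield a spanning forest from $O(\log^3n)$ bits per node, with high probability, and they decide $k$-edge connectivity with $O(k\log^3n)$ bits. Nelson and Yu~\cite{NY19} proved that $\Omega(\log^3n)$ bits are needed for spanning forests, and Yu~\cite{Yu21} extended this bound to deciding connectivity. Robinson~\cite{Rob23} proved a bound of $\Omega(k\log^2(n/k))$ for constructing a $k$-edge connected spanning subgraph. With private randomness, the algorithm of Holm, King, Thorup, Zamir, and Zwick~\cite{HKTZZ19} finds a spanning forest with $O(\sqrt n\log n)$ bits per node.

\subsection{Deterministic Bounds for Connectivity Problems}\label{sec:det}

No deterministic algorithm for connectivity is known to use $o(n)$ bits. The best upper bound is $n/3+3\log n$, due to Holm and Lolck~\cite{HL26}. On the other side, Assadi~\cite{Ass22} listed any polynomial lower bound as a longstanding open problem.

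Two papers of Robinson and Tan are closest to ours. The first~\cite{RT25} states that deciding $k$-edge connectivity requires $\Omega(k)$ bits for super-constant $k=O(\sqrt n)$. The second~\cite{RT26} proves that connectivity and spanning tree construction require $\Omega(n^{1/3})$ bits, and more generally $\Omega(\min\{n,\log(1/\delta)\}^{1/3})$ bits for tiny error probability $\delta$. It deduces a bound of $\Omega(n^{1/3}/k^{4/3})$ for $k$-edge connectivity. Together these bounds give only $n^{1/7}$ at $k=n^{1/7}$, and they do not cover $k=\omega(\sqrt n)$.

Our proofs do not depend on~\cite{RT25}. This matters because the argument in its arXiv version appears to have a gap. In the notation used there, the answer depends on $|E(v_\sigma,B)|$, which equals $|E(V,B)|$ minus the number of edges between $B$ and the $B$-restricted nodes. The referee can compute both terms if every node reports its role and its degree, so these instances can be solved with $O(\log n)$ bits. Theorem~\ref{thm:main} below implies the statement of the main theorem of~\cite{RT25}.

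\subsection{Our Contributions}

Our main result improves both bounds and covers every nontrivial value of $k$.

\begin{theorem}\label{thm:main}
\thmMain
\end{theorem}

In particular, deterministic connectivity requires $\Omega(\sqrt n)$ bits. For every constant $\varepsilon>0$ and $\varepsilon n\le k\le(1/2-\varepsilon)n$, the theorem gives $\Omega(n)$ bits, which is optimal. The range of $k$ cannot be extended. For $k\ge\lfloor n/2\rfloor$, a simple graph is $k$-edge connected if and only if its minimum degree is at least $k$~\cite{Cha66}, so one bit per node is enough.

The proof rests on the following ideas.

\begin{itemize}
\item We start from the strategy of~\cite{RT26}. Let $L$ be the sketch length. There, $\Theta(L^2)$ nodes can each switch between two sets of neighbors without changing their sketches, which is shown with a theorem of Karpovsky and Milman~\cite{KM78}. The switches are seen by only $\Theta(L)$ other nodes, whose sketches are too short to report them all. We borrow both steps. To hide its switch, each switching node in~\cite{RT26} has $\Theta(L)$ \emph{private} neighbors, and this is why the graph has $\Theta(L^3)$ nodes.

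\item We replace all private neighbors by one common pool of $O(L)$ nodes. The pool must itself be split by the cut, so it may tell the referee on which side each switching node lies. We allow this. Our graphs have two independent parameters, a vector $a$ that assigns the switching nodes to the sides and a vector $z$ that sets their switches. We arrange that the sketch of every node depends on at most one of the two. We then find two vectors $z\ne z'$ that produce the same sketches, and only afterwards set $a=z$. The resulting graph has $O(L^2)$ nodes.

\item For this to work, a switch must be invisible whichever side its node is later assigned to. We therefore organize the possible neighbors in pairs, with one node of each pair on each side of the cut, as in a $2$-lift~\cite{BL06}. Moving a node to the other side then only negates a sign vector.

\item For large $k$ we again choose the cut last. We find two regular graphs on which all nodes send the same sketches for either choice of side. An edge that belongs to only one of the two graphs then determines a small cut whose size differs between them. Evaluating a node on several hypothetical neighborhoods is a device that goes back to~\cite{BMN11}.
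\end{itemize}

The first construction also applies to spanning trees and to algorithms with tiny error. As in~\cite{RT26}, a spanning tree algorithm only has to be correct on connected graphs.

\begin{theorem}\label{thm:tree}
Every deterministic algorithm that constructs a spanning tree has a worst case message length of $\Omega(\sqrt n)$ bits. Moreover, every algorithm with shared randomness and error probability at most $\delta\in(0,1/2)$ that constructs a spanning tree, or decides $k$-edge connectivity for some $k\le n/4$, has a worst case message length of $\Omega(\min\{\sqrt n,\log^{1/3}(1/\delta)\})$ bits.
\end{theorem}

The dependence on $\delta$ is the same as in~\cite{RT26}, but the bound keeps growing up to $\sqrt n$ and does not deteriorate with $k$.

One would like to prove a bound of $\Omega(n)$ already for $k=1$, and we do not achieve this. We can prove it for linear sketches, if the graph has nonnegative weights and the cost is the number of measurements.

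\begin{theorem}\label{thm:linear}
Let $\Phi\colon\mathbb R^{\binom{[n]}2}\to\mathbb R^d$ be a linear map such that, for every nonnegative weight vector $x$, the value $\Phi x$ determines whether the edges of positive weight form a connected graph on $[n]$. Then $d=\Omega(n^2)$. In particular, if every node sends fixed real linear measurements of its incident weights, then some node sends $\Omega(n)$ measurements.
\end{theorem}

\subsection{Additional Related Work}

Becker et al.~\cite{BMN11} proved deterministic lower bounds for detecting triangles and for testing the diameter, by reducing graph reconstruction to these problems. Assadi, Kol, and Oshman~\cite{AKO20} proved polynomial randomized lower bounds for maximal matching and maximal independent set. Sketching is the one-round case of the broadcast congested clique. With $r$ rounds, connectivity can be solved deterministically with $O(n^{1/r}\log n)$ bits per round~\cite{MT16}. Linear measurements of weighted graphs, as in Theorem~\ref{thm:linear}, were studied as a query model by Assadi, Chakrabarty, and Khanna~\cite{ACK21}.

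Parter and Tzalik~\cite{PT26} recently showed that the space needed by a deterministic fault-tolerant connectivity oracle lies between $\widetilde\Omega(n^{3/2})$ and $\widetilde O(n^{7/4})$ bits. Such an oracle is computed from the whole graph and must support edge deletions, whereas sketches are computed locally and need not support them. We know of no reduction between the two problems.

\subsection{Notation and Preliminaries}

Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. We write $\sg$ for $\{+1,-1\}$ and abbreviate its elements by $+$ and $-$. The restriction of a vector $x$ to a set $S$ of coordinates is $x|_S$. Graphs are simple and have node set $[n]$, and all players know $n$ and $k$. We always assume that $2k+2\le n$.

For a deterministic algorithm, $f_v(N)$ denotes the sketch that node $v$ sends when its neighborhood is $N$. We let $L$ be the worst case sketch length and put
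\[
\ell=L+1,
\]
so that every node has fewer than $2^\ell$ possible sketches. None of our problems can be solved with error below $1/2$ using empty sketches. Hence we may assume that $L\ge1$ and $\ell\le2L$. Two graphs are \emph{indistinguishable} if every node sends the same sketch in both.

A set $Z\subseteq Q^c$ of words over an alphabet $Q$ \emph{shatters} a set $S\subseteq[c]$ if $\{y|_S: y\in Z\}=Q^S$. We use the following generalization of the Sauer--Shelah lemma, whose short proof is repeated in Appendix~\ref{app:km}.

\begin{lemma}[Karpovsky and Milman~\cite{KM78}; Steele~\cite{Ste78}]\label{lem:km}
Let $|Q|=q\ge2$. If $Z\subseteq Q^c$ shatters no set of more than $d$ coordinates, then $|Z|\le\sum_{t=0}^d\binom ct(q-1)^{c-t}$.
\end{lemma}

\subsection{Roadmap}

Section~\ref{sec:graph} defines the lower bound graphs. Section~\ref{sec:blind} shows that many nodes have an invisible switch, and Section~\ref{sec:fool} uses these switches to construct indistinguishable graphs with different answers. Section~\ref{sec:large} gives two further constructions for large $k$. We assemble Theorems~\ref{thm:main} and~\ref{thm:tree} in Section~\ref{sec:combine}. Section~\ref{sec:linear}, which is independent of the constructions, proves Theorem~\ref{thm:linear}. Section~\ref{sec:conclusion} lists open problems.

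\section{The Lower Bound Graph}\label{sec:graph}

\subsection{Framed Graphs}

In all of our graphs, only one cut can have fewer than $k$ edges. The following conditions guarantee this.

\begin{definition}[Framed Graph]
Let the nodes of $G$ be partitioned into two \emph{sides} $V_+$ and $V_-$, and let each side $V_\sigma$ contain a \emph{core} $K_\sigma$ of exactly $k+1$ nodes. We call $G$ \emph{framed} if the following hold for both $\sigma\in\sg$:
\begin{enumerate}
\item[(F1)] Every node in $K_\sigma$ has at least $k$ neighbors in $K_+\cup K_-$.
\item[(F2)] $G[K_\sigma]$ is $\lceil k/2\rceil$-edge connected.
\item[(F3)] Every node in $V_\sigma\setminus K_\sigma$ is adjacent to all nodes in $K_\sigma$.
\end{enumerate}
An edge between $V_+$ and $V_-$ is \emph{crossing}, and $\cross(G)$ is the number of crossing edges.
\end{definition}

Conditions (F1) and (F2) hold in particular if both cores are cliques.

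\begin{lemma}\label{lem:frame}
A framed graph $G$ is $k$-edge connected if and only if $\cross(G)\ge k$.
\end{lemma}
\begin{proof}
We show that every cut $\{S,\bar S\}$ other than $\{V_+,V_-\}$ has at least $k$ edges. If the cut splits both cores, this follows from (F2).

Suppose that it splits exactly one core $K_\sigma$, and name its parts so that $K_{-\sigma}\subseteq\bar S$. Let $s=|S\cap K_\sigma|$, so that $1\le s\le k$. By (F1), each node in $S\cap K_\sigma$ has at least $k-(s-1)$ neighbors in $\bar S$. The cut therefore has at least $s(k+1-s)\ge k$ edges.

Finally, suppose that it splits neither core. Since it differs from $\{V_+,V_-\}$, it separates some node from the core of its side. By (F3), this node contributes $k+1$ edges.
\end{proof}

\subsection{Rows, Columns, and Switches}\label{sec:family}

We now define the family $\mathcal G_{k,n,\ell}$ that yields the $\Omega(\sqrt n)$ bound. Assume that
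\begin{equation}\label{eq:room}
160\,\ell^2\le n-2k-2,
\end{equation}
and let $c=16\ell$ and $r=64\ell^2$. We fix the IDs of the following nodes:
\begin{itemize}
\item two cores $K_+$ and $K_-$ of $k+1$ nodes each;
\item two \emph{column nodes} $w_j^+$ and $w_j^-$ for each \emph{column} $j\in[c]$;
\item the \emph{row nodes} $u_1,\dots,u_{2r}$.
\end{itemize}
By~\eqref{eq:room}, these are at most $n$ nodes. The remaining ones are \emph{padding nodes}.

A \emph{layout} consists of two vectors $b,b'\in\sg^c$ and sets $S_1,\dots,S_{2r}\subseteq[c]$. Column $j$ and its two nodes are \emph{active} if $b_j\ne b'_j$, and \emph{passive} otherwise. The passive columns form the common pool mentioned in the introduction.

Given a layout and two vectors $a,z\in\sg^{2r}$, we define a graph $G(a,z)$. The side $V_\sigma$ consists of $K_\sigma$, the nodes $w_j^{\sigma b_j}$ for $j\in[c]$, and the nodes $u_i$ with $a_i=\sigma$. In addition, $V_+$ contains the padding nodes. The edges are as follows:
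\begin{enumerate}
\item[(E1)] Both cores are cliques, and there are $k-1$ fixed edges between them.
\item[(E2)] Every node outside the cores is adjacent to the entire core of its side.
\item[(E3)] For every passive $j\in S_i$, the node $u_i$ is adjacent to $w_j^{a_ib_j}$.
\item[(E4)] For every active $j\in S_i$, the node $u_i$ is adjacent to $w_j^{z_ib_j}$.
\end{enumerate}
The family $\mathcal G_{k,n,\ell}$ contains these graphs for all layouts and all $a$ and $z$. Counting the choices gives
\begin{equation}\label{eq:size}
|\mathcal G_{k,n,\ell}|\le 2^{2c+2rc+4r}\le2^{2336\,\ell^3}.
\end{equation}

\begin{lemma}\label{lem:answer}
The node $u_i$ has a crossing edge in $G(a,z)$ if and only if $z_i\ne a_i$ and $S_i$ contains an active column. The graph $G(a,z)$ is $k$-edge connected if and only if some row node has a crossing edge.
\end{lemma}
\begin{proof}
The node $u_i$ lies on side $a_i$. Its edges from (E2) and (E3) stay on that side, and its edges from (E4) lead to side $z_i$. This proves the first claim. The only crossing edges not incident to a row node are the $k-1$ edges from (E1). Since the graph is framed, the second claim follows from Lemma~\ref{lem:frame}.
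\end{proof}

For $S\subseteq[c]$ and $x\in\sg^S$, let $W(x)=\{w_j^{x_j}:j\in S\}$. We have $b'_j=b_j$ on passive columns and $b'_j=-b_j$ on active columns. Hence the neighborhood of $u_i$ in $G(a,z)$ is
\begin{equation}\label{eq:nbhd}
N(u_i)=
\begin{cases}
K_{a_i}\cup W(a_i\,b|_{S_i})&\text{if }z_i=a_i,\\
K_{a_i}\cup W(a_i\,b'|_{S_i})&\text{if }z_i\ne a_i.
\end{cases}
\end{equation}

\section{Existence of Blind Sets}\label{sec:blind}

Fix a deterministic algorithm and assume~\eqref{eq:room}. We want a layout in which many row nodes send the same sketch in both cases of~\eqref{eq:nbhd}, for both values of $a_i$. For $S\subseteq[c]$ and $x\in\sg^S$, define
\[
g_i(x)=\Bigl(f_{u_i}\bigl(K_+\cup W(x)\bigr),\ f_{u_i}\bigl(K_-\cup W(-x)\bigr)\Bigr).
\]
The function $g_i$ takes at most $2^{2\ell}$ values, and it does not depend on the layout.

\begin{definition}[Blind Set]
A set $S\subseteq[c]$ is \emph{blind for $u_i$ with respect to $(b,b')$} if $b|_S\ne b'|_S$ and $g_i(b|_S)=g_i(b'|_S)$.
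\end{definition}

The first condition says that $S$ contains an active column. The proof of the next lemma adapts the shattering argument of~\cite[Section~2]{RT26} to pairs of sign vectors.

\begin{lemma}\label{lem:blind}
Let $i\in[2r]$, and choose $b,b'\in\sg^c$ independently and uniformly at random. With probability at least $1/2$, there is a blind set for $u_i$ with respect to $(b,b')$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of pairs $(b,b')$ for which $u_i$ has no blind set. We regard $(b,b')$ as the word of length $c$ over the four-letter alphabet $\sg^2$ whose $j$-th letter is $(b_j,b'_j)$.

Suppose that $Z$ shatters a set $S$ with $|S|>2\ell$. There are more than $2^{2\ell}$ vectors in $\sg^S$, so two distinct vectors $x,x'\in\sg^S$ satisfy $g_i(x)=g_i(x')$. Since $S$ is shattered, some $(b,b')\in Z$ has $b|_S=x$ and $b'|_S=x'$. Then $S$ is blind for $u_i$ with respect to this pair, which contradicts the definition of $Z$.

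We may therefore apply Lemma~\ref{lem:km} with $q=4$ and $d=2\ell$. It gives
\[
\frac{|Z|}{4^c}\le\sum_{t=0}^{2\ell}\binom ct\Bigl(\frac14\Bigr)^t\Bigl(\frac34\Bigr)^{c-t}=\Pr[Y\le2\ell],
\]
where $Y$ is binomial with parameters $c=16\ell$ and $1/4$. The mean of $Y$ is $4\ell$ and its variance is $3\ell$. By the one-sided Chebyshev inequality, $\Pr[Y\le2\ell]\le 3\ell/(3\ell+4\ell^2)\le3/7$.
\end{proof}

By linearity of expectation, some pair $(b,b')$ admits blind sets for at least half of the $2r$ row nodes. This yields the layout that we need.

\begin{corollary}\label{cor:layout}
There are a layout and a set $I\subseteq[2r]$ of size $r$ such that $S_i$ is blind for $u_i$ with respect to $(b,b')$ for all $i\in I$, and $S_i=\emptyset$ for all $i\notin I$.
\end{corollary}

\section{Indistinguishable Graphs}\label{sec:fool}

Fix the layout and the set $I$ from Corollary~\ref{cor:layout}. From now on $a$ and $z$ range over $\sg^I$, with all coordinates outside $I$ set to $+$.

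\begin{lemma}\label{lem:depend}
In $G(a,z)$, the sketch of an active column node depends only on $z$. The sketch of every other node depends only on $a$.
\end{lemma}
\begin{proof}
We consider each type of node.
\begin{itemize}
\item \emph{Active column nodes.} The neighbors of $w_j^\sigma$ are the core $K_{\sigma b_j}$ and the nodes $u_i$ with $j\in S_i$ and $z_ib_j=\sigma$. This set does not depend on $a$.
\item \emph{Passive column nodes.} The neighbors of $w_j^\sigma$ are the core $K_{\sigma b_j}$ and the nodes $u_i$ with $j\in S_i$ and $a_ib_j=\sigma$. This set does not depend on $z$.
\item \emph{Core nodes, padding nodes, and nodes $u_i$ with $i\notin I$.} These have only edges from (E1) and (E2), which do not depend on $z$.
\item \emph{Row nodes $u_i$ with $i\in I$.} By~\eqref{eq:nbhd}, the sketch of $u_i$ is a component of $g_i(b|_{S_i})$ if $z_i=a_i$, and of $g_i(b'|_{S_i})$ otherwise. It is the first component if $a_i=+$ and the second if $a_i=-$. Since $S_i$ is blind, the two cases give the same sketch.\qedhere
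\end{itemize}
\end{proof}

\begin{lemma}\label{lem:class}
There is a set $\mathcal Z\subseteq\sg^I$ with $|\mathcal Z|>r$ such that, for every $a\in\sg^I$, the graphs $G(a,z)$ with $z\in\mathcal Z$ are pairwise indistinguishable.
\end{lemma}
\begin{proof}
There are at most $2c=32\ell$ active column nodes. By Lemma~\ref{lem:depend}, the tuple of their sketches is a function of $z$ alone, and it takes at most $2^{32\ell^2}$ values. There are $2^r=2^{64\ell^2}$ vectors $z$. Hence this function is constant on some set $\mathcal Z$ of size at least $2^{32\ell^2}>r$. Once $a$ is fixed, Lemma~\ref{lem:depend} shows that the sketches of all other nodes are constant as well.
\end{proof}

The set $\mathcal Z$ does not depend on $a$, so we are free to choose $a$ from it.

\begin{lemma}\label{lem:sqrt}
Assume~\eqref{eq:room}. Every deterministic algorithm for $k$-edge connectivity with sketches of at most $L$ bits fails on some graph in $\mathcal G_{k,n,\ell}$. For $k=1$, every deterministic spanning tree algorithm with such sketches fails on some connected graph in $\mathcal G_{1,n,\ell}$.
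\end{lemma}
\begin{proof}
Take distinct $a,z\in\mathcal Z$. By Lemma~\ref{lem:class}, the graphs $G(a,a)$ and $G(a,z)$ are indistinguishable. Every $S_i$ with $i\in I$ contains an active column. Lemma~\ref{lem:answer} therefore shows that $G(a,z)$ is $k$-edge connected and that $G(a,a)$ is not. The referee is wrong on one of them.

Now let $k=1$ and consider a spanning tree algorithm. Say that $i\in I$ \emph{isolates} $a\in\mathcal Z$ if $z_i\ne a_i$ for all $z\in\mathcal Z\setminus\{a\}$. Since $|\mathcal Z|\ge3$, each $i$ isolates at most one vector. Since $|\mathcal Z|>|I|$, some $a\in\mathcal Z$ is not isolated by any $i$.

The graphs $G(a,z)$ with $z\in\mathcal Z\setminus\{a\}$ are connected, have the same sides, and are indistinguishable. If the algorithm is correct on all of them, it outputs a common spanning tree. This tree contains a crossing edge, which is incident to some $u_i$ with $i\in I$. But some $z\in\mathcal Z\setminus\{a\}$ has $z_i=a_i$, and $u_i$ has no crossing edge in that graph $G(a,z)$. This is a contradiction.
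\end{proof}

\section{Stronger Bounds for Large \texorpdfstring{$k$}{k}}\label{sec:large}

Throughout this section we fix a correct deterministic algorithm for $k$-edge connectivity. For large $k$, both graphs of an indistinguishable pair may have crossing edges, and it suffices that their numbers differ.

\begin{lemma}\label{lem:tune}
Let $G_0$ and $G_1$ be framed graphs with the same sides and cores, and let $\cross(G_0)<\min\{k,\cross(G_1)\}$. Suppose that there are sets $P_\sigma\subseteq K_\sigma$ of size at least $\sqrt k$, with no edges between $P_+$ and $P_-$, whose nodes have the same neighborhoods in $G_0$ as in $G_1$. Then $G_0$ and $G_1$ are not indistinguishable.
\end{lemma}
\begin{proof}
Suppose that they are. Add the same $k-1-\cross(G_0)$ edges between $P_+$ and $P_-$ to both graphs. The graphs remain framed. They also remain indistinguishable, because only nodes in $P_+\cup P_-$ are affected and these still have equal neighborhoods in both. The first graph now has $k-1$ crossing edges and the second has at least $k$. By Lemma~\ref{lem:frame}, the algorithm fails on one of them.
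\end{proof}

\subsection{Cutting Off a Single Edge}

\begin{lemma}\label{lem:regular}
Let $\Delta\ge1$ and $t\ge2$ be integers with $\Delta\le(k+1)/2$ and $2\Delta t\le n-2k-2$. Then $\ell\ge\frac18\Delta\log t$.
\end{lemma}
\begin{proof}
Fix two cores $K_+$ and $K_-$ and a set $U$ of $2\Delta t$ further nodes. Partition $U$ into blocks $A_1,\dots,A_\Delta,B_1,\dots,B_\Delta$ of size $t$. Let $\mathcal X$ be the set of graphs on $U$ that consist of one perfect matching between $A_p$ and $B_q$ for each pair $(p,q)\in[\Delta]^2$. All of them are $\Delta$-regular. Since $t!\ge t^{t/2}$, we have
\[
\log|\mathcal X|=\Delta^2\log(t!)\ge\tfrac12\Delta^2t\log t .
\]
The \emph{signature} of $X\in\mathcal X$ is the tuple of sketches $f_u(K_\sigma\cup N_X(u))$ for all $u\in U$ and $\sigma\in\sg$. There are at most $2^{4\Delta t\ell}$ signatures. If $\ell<\frac18\Delta\log t$, then two distinct graphs $X_0,X_1\in\mathcal X$ have the same signature. They have equally many edges, so some edge $\{v,w\}$ of $X_0$ is missing from $X_1$.

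We now choose the sides. Let $V_-=K_-\cup(U\setminus\{v,w\})$, and let $V_+$ contain all other nodes. For $\beta\in\{0,1\}$, the graph $G_\beta$ consists of a clique on each core, the edges required by (F3), and the edges of $X_\beta$. Both graphs are framed. The nodes outside $U$ have the same neighborhoods in both, and the nodes in $U$ send the same sketches because the signatures agree. Thus $G_0$ and $G_1$ are indistinguishable.

The crossing edges of $G_\beta$ are the edges of $X_\beta$ with exactly one endpoint in $\{v,w\}$. Hence $\cross(G_0)=2\Delta-2\le k-1$ and $\cross(G_1)=2\Delta$. This contradicts Lemma~\ref{lem:tune} with $P_\sigma=K_\sigma$.
\end{proof}

\subsection{Switching Inside the Cores}

When $k$ is close to $n/2$, the cores contain almost all nodes and the previous constructions do not fit. We then place a $2$-lift of a complete graph inside the cores.

\begin{lemma}\label{lem:lift}
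We have $\ell\ge\frac18(\lfloor\sqrt k\rfloor-1)$.
\end{lemma}
\begin{proof}
Let $m=\lfloor\sqrt k\rfloor$ and $p=k+1-m$. Note that $p\ge(k+1)/2\ge\sqrt k$. Fix two sets $P_+$ and $P_-$ of $p$ nodes each, and nodes $v_i^+$ and $v_i^-$ for $i\in[m]$. The other $n-2k-2$ nodes are padding nodes.

Let $a\in\sg^m$, and let $x$ assign a sign $x_{ij}=x_{ji}$ to every pair of distinct $i,j\in[m]$. We define a graph $H(a,x)$ with cores $K_\sigma=P_\sigma\cup\{v_i^{\sigma a_i}:i\in[m]\}$, in which the padding nodes lie on side $+$. Its edges are the following:
\begin{itemize}
\item Every node in $P_\sigma$ is adjacent to all other nodes in $K_\sigma$.
\item Every padding node is adjacent to all nodes in $K_+$.
\item For all $i\ne j$ and $\sigma\in\sg$, the node $v_i^\sigma$ is adjacent to $v_j^{\sigma x_{ij}}$.
\end{itemize}

We check that $H(a,x)$ is framed. Condition (F3) is clear. Every core node has $p+m-1=k$ neighbors in the cores, which gives (F1). For (F2), consider a cut of $K_\sigma$. If it does not split $P_\sigma$, then any node in the part without $P_\sigma$ contributes $p$ edges. If it does, it contains at least $p-1$ edges inside $P_\sigma$ and at least one edge from $v_1^{\sigma a_1}$ to $P_\sigma$. In both cases it has at least $p\ge\lceil k/2\rceil$ edges.

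The node $v_i^\sigma$ lies on side $\sigma a_i$. So the two edges that belong to a pair $\{i,j\}$ are crossing exactly if $a_ia_jx_{ij}=-1$, and
\begin{equation}\label{eq:lift}
\cross(H(a,x))=\sum_{i<j}(1-a_ia_jx_{ij})\le m(m-1)\le k-1 .
\end{equation}

The neighborhood of $v_i^\sigma$ is determined by $x$ and by the side of this node. Let the signature of $x$ consist of the sketches of these $2m$ nodes, each for both possible sides. There are at most $2^{4m\ell}$ signatures and $2^{m(m-1)/2}$ choices of $x$. If $\ell<(m-1)/8$, then some $x\ne x'$ have the same signature. The neighborhoods of all other nodes depend only on $a$. Thus $H(a,x)$ and $H(a,x')$ are indistinguishable for every $a$.

The multilinear polynomial $\sum_{i<j}(x_{ij}-x'_{ij})a_ia_j$ is nonzero, so it does not vanish at some $a\in\sg^m$. For this $a$, equation~\eqref{eq:lift} shows that the two graphs have different numbers of crossing edges, both below $k$. This contradicts Lemma~\ref{lem:tune}.
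\end{proof}

\section{Combining the Pieces}\label{sec:combine}

\begin{restated}
\thmMain
\end{restated}
\begin{proof}
Since $\ell\le2L$, it suffices to bound $\ell$ from below by a constant times each of the two summands. We assume that $n\ge20$.

Suppose that $k\le n/4$. By Lemma~\ref{lem:sqrt}, inequality~\eqref{eq:room} must fail. Hence $160\ell^2>n/2-2\ge2n/5$, that is, $\ell>\sqrt n/20$. Next let $\Delta=\lceil k/4\rceil$ and $t=\lfloor(n-2k-2)/(2\Delta)\rfloor$. Then $\Delta\le(k+3)/4\le(k+1)/2$, and
\[
\frac{n-2k-2}{2\Delta}\ge\frac{n-4}{k+3}\ge\max\Bigl\{2,\frac n{5k}\Bigr\}.
\]
So $t\ge\max\{2,n/(10k)\}$, which implies $\log t\ge\max\{1,\log(n/k)-4\}\ge\frac15\log(n/k)$. Lemma~\ref{lem:regular} now gives $\ell\ge\frac1{160}k\log(n/k)$.

Suppose that $k>n/4$. Lemma~\ref{lem:lift} gives $\ell\ge(\sqrt n-4)/16$. Let $t=2$ and $\Delta=\lfloor(n-2k-2)/4\rfloor$, so that $\Delta\le n/8\le k/2$. Then $\ell\ge\Delta/8\ge(n-2k-5)/32$, by Lemma~\ref{lem:regular} if $\Delta\ge1$ and trivially otherwise. For large $n$, the additive constants are absorbed by the term $\sqrt n$.
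\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For spanning trees, let $k=1$. The deterministic bound follows from Lemma~\ref{lem:sqrt}, since~\eqref{eq:room} must fail.

Consider a randomized algorithm whose sketches always have at most $L$ bits. Suppose that~\eqref{eq:room} holds and that $\delta<2^{-2336\ell^3}$. By~\eqref{eq:size} and a union bound, some fixed random string makes the algorithm correct on all graphs in $\mathcal G_{k,n,\ell}$ (for spanning trees, on all connected ones). This contradicts Lemma~\ref{lem:sqrt}. Hence $160\ell^2>n-2k-2$ or $2336\ell^3\ge\log(1/\delta)$.
\end{proof}

\section{An Optimal Bound for Linear Sketches}\label{sec:linear}

We now prove Theorem~\ref{thm:linear}. Suppose that $d\le\eta n^2$, where $\eta=10^{-8}$ and $n$ is large. For a pair $e=\{u,w\}$, let $\varphi_e=\varphi_{uw}\in\mathbb R^d$ be the image under $\Phi$ of the unit vector of $e$. For $X\subseteq[n]$, let $U(X)$ be the span of all $\varphi_e$ with $e\subseteq X$. We write $X+u$ for $X\cup\{u\}$.

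\begin{lemma}\label{lem:dual}
For every cut $\{A,\bar A\}$ there is a linear functional $y$ on $\mathbb R^d$ such that $y(\varphi_e)>0$ for all pairs $e$ across the cut and $y(\varphi_e)=0$ for all other pairs.
\end{lemma}
\begin{proof}
Consider the images of the vectors $\varphi_e$, for $e$ across the cut, in the quotient of $\mathbb R^d$ by $U(A)+U(\bar A)$. If their convex hull avoids the origin, a separating functional has the required properties. Otherwise there is a vector $D\in\ker\Phi$ whose entries across the cut are nonnegative and not all zero. Let $x$ have weight $0$ across the cut and weight $1+\|D\|_\infty$ on all other pairs. Then $x$ is disconnected, $x+D$ is nonnegative and connected, and $\Phi x=\Phi(x+D)$. This contradicts the assumption on $\Phi$.
\end{proof}

Given a set $R\subseteq[n]$, call a node $u\notin R$ \emph{heavy} if $\dim U(R+u)-\dim U(R)>\sqrt\eta\,n$. Call a pair $\{u,w\}$ of nodes outside $R$ \emph{good} if $\varphi_{uw}\in U(R+u)+U(R+w)$, and \emph{bad} otherwise.

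\begin{lemma}\label{lem:reservoir}
There is a set $R$ with $n/4\le|R|\le n/2$ for which the fraction of heavy nodes and the fraction of bad pairs outside $R$ sum to at most $37\sqrt\eta$.
\end{lemma}
\begin{proof}
Let $\rho(j)$ be the expectation of $\dim U(R)$ for a uniformly random set $R$ of size $j$. The function $\rho$ is nondecreasing and takes values in $[0,d]$. The interval $[n/4,n/2]$ contains at least $n/5$ integers, so one of them satisfies $\rho(j+1)-\rho(j)\le5\eta n$. Choose $R$ at random with this size $j$. By Markov's inequality, the expected fraction of heavy nodes is at most $5\sqrt\eta$.

A pair is bad exactly if $\varphi_{uw}$ is not spanned by the vectors of the other pairs in $X=R\cup\{u,w\}$. In any set $X$, the vectors with this property are linearly independent, so there are at most $d$ of them. Conditioned on $X$, a random pair $\{u,w\}$ outside $R$ is uniform among the pairs in $X$. Hence the expected fraction of bad pairs is at most $d/\binom{j+2}2\le32\eta$. Some $R$ attains at most the sum of the two expectations.
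\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $R$ as in Lemma~\ref{lem:reservoir}. For each good pair, fix a decomposition
\[
\varphi_{uw}=\pi_u(w)+\pi_w(u),\qquad\pi_u(w)\in U(R+u),\quad\pi_w(u)\in U(R+w).
\]
For $u\notin R$ and a functional $y$ that vanishes on $U(R)$, let $T_u(y)$ be the set of all $w$ such that $\{u,w\}$ is good and $y(\pi_u(w))\le0$.

Suppose that $u$ is not heavy. The sets $T_u(y)$ are cut out by homogeneous halfspaces in the space $U(R+u)/U(R)$, whose dimension is at most $\sqrt\eta\,n$. Such halfspaces cannot shatter a linearly dependent family of vectors. By Lemma~\ref{lem:km} with $q=2$, the number of distinct sets $T_u(y)$ is at most $\sum_{t\le\sqrt\eta n}\binom nt\le2^{n/200}$.

Let $A$ be a uniformly random subset of $[n]\setminus R$. A fixed set of size at least $n/100$ is contained in $A$ with probability at most $2^{-n/100}$, and $|A|\ge n/5$ holds with probability $1-o(1)$. By a union bound, we can fix $A$ such that $|A|\ge n/5$ and such that, for every non-heavy $u$, every set $T_u(y)$ contained in $A$ has fewer than $n/100$ elements.

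Let $y$ be the functional that Lemma~\ref{lem:dual} gives for the cut $\{A,\bar A\}$. It vanishes on $U(R+w)$ for every $w\notin A$. Thus, if $u\in A$, $w\notin A$, and $\{u,w\}$ is good, then $y(\pi_u(w))=y(\varphi_{uw})>0$. It follows that $T_u(y)\subseteq A$ for all $u\in A$. Therefore $|T_u(y)|<n/100$ for all non-heavy $u\in A$.

On the other hand, every good pair $\{u,w\}\subseteq A$ satisfies $y(\pi_u(w))+y(\pi_w(u))=0$. So $w\in T_u(y)$ or $u\in T_w(y)$. Counting the pairs in $A$, we obtain
\[
\frac{n^2}{60}\le\binom{|A|}2\le\#\{\text{bad pairs}\}+n\cdot\#\{\text{heavy nodes}\}+\frac{n^2}{100}\le\Bigl(37\sqrt\eta+\frac1{100}\Bigr)n^2 .
\]
This is false for $\eta=10^{-8}$. Hence $d>\eta n^2$ for all large $n$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The deterministic complexity of $k$-edge connectivity is now known up to a constant factor when $k/n$ is bounded away from $0$ and $1/2$. For connectivity itself, it lies between $\Omega(\sqrt n)$ and $n/3+O(\log n)$. Our argument stops at $\sqrt n$ because it compares one bit for each row node with the $\Theta(L^2)$ bits sent by the active columns. The proof of Theorem~\ref{thm:linear} avoids this comparison, but it relies on linearity and on arbitrary weights.

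\begin{problem}
Does deterministic connectivity on simple graphs require $\Omega(n)$ bits per node?
\end{problem}

The other end of the range is unresolved as well. Our lower bound there is $\Omega(\sqrt n)$, while one bit suffices as soon as $k$ reaches $\lfloor n/2\rfloor$.

\begin{problem}
What is the deterministic complexity of $k$-edge connectivity for $k=\lfloor n/2\rfloor-1$?
\end{problem}

Finally, Theorem~\ref{thm:tree} reaches $\sqrt n$ only for error probability $2^{-\Omega(n^{3/2})}$.

\begin{problem}
Does connectivity require $\Omega(\sqrt n)$ bits already for error probability $2^{-\sqrt n}$?
\end{problem}

\appendix
\section{Proof of Lemma~\ref{lem:km}}\label{app:km}

We give the standard induction on $c$ for the stronger inequality
\[
|Z|\le\sum_{S\text{ shattered by }Z}(q-1)^{c-|S|}.
\]
It holds for $c=0$, since a nonempty $Z$ shatters the empty set. For $c\ge1$, let $Z'\subseteq Q^{c-1}$ consist of the words that have at least one extension in $Z$, and let $Z''$ consist of those that have all $q$ extensions in $Z$. Then $|Z|\le(q-1)|Z'|+|Z''|$. If $Z'$ shatters $S$, then so does $Z$. If $Z''$ shatters $S$, then $Z$ shatters $S\cup\{c\}$. By the induction hypothesis, $(q-1)|Z'|$ is at most the sum of the terms with $c\notin S$, and $|Z''|$ is at most the sum of the terms with $c\in S$.\qed

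\begin{thebibliography}{HKT{\etalchar{+}}19}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[ACK21]{ACK21}
S.~Assadi, D.~Chakrabarty, and S.~Khanna.
Graph connectivity and single element recovery via linear and OR queries.
In \emph{ESA}, 2021.

\bibitem[AGM12]{AGM12}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements.
In \emph{SODA}, pages 459--467, 2012.

\bibitem[AKO20]{AKO20}
S.~Assadi, G.~Kol, and R.~Oshman.
Lower bounds for distributed sketching of maximal matchings and maximal independent sets.
In \emph{PODC}, pages 79--88, 2020.

\bibitem[Ass22]{Ass22}
S.~Assadi.
Lower bounds for distributed sketching.
Talk at the 11th Workshop on Advances in Distributed Graph Algorithms, 2022.

\bibitem[BL06]{BL06}
Y.~Bilu and N.~Linial.
Lifts, discrepancy and nearly optimal spectral gap.
\emph{Combinatorica}, 26(5):495--519, 2006.

\bibitem[BMN+11]{BMN11}
F.~Becker, M.~Matamala, N.~Nisse, I.~Rapaport, K.~Suchan, and I.~Todinca.
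Adding a referee to an interconnection network: What can(not) be computed in one round.
In \emph{IPDPS}, pages 508--514, 2011.

\bibitem[Cha66]{Cha66}
G.~Chartrand.
A graph-theoretic approach to a communications problem.
\emph{SIAM Journal on Applied Mathematics}, 14(4):778--781, 1966.

\bibitem[HKT+19]{HKTZZ19}
J.~Holm, V.~King, M.~Thorup, O.~Zamir, and U.~Zwick.
Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges.
In \emph{FOCS}, pages 896--909, 2019.

\bibitem[HL26]{HL26}
J.~Holm and D.~R. Lolck.
Deterministic distributed graph connectivity sketching: Beating the naive sketch.
arXiv:2611.32155, 2026.

\bibitem[KM78]{KM78}
M.~G. Karpovsky and V.~D. Milman.
Coordinate density of sets of vectors.
\emph{Discrete Mathematics}, 24(2):177--184, 1978.

\bibitem[MT16]{MT16}
P.~Montealegre and I.~Todinca.
Brief announcement: Deterministic graph connectivity in the broadcast congested clique.
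In \emph{PODC}, pages 245--247, 2016.

\bibitem[NY19]{NY19}
J.~Nelson and H.~Yu.
Optimal lower bounds for distributed and streaming spanning forest computation.
In \emph{SODA}, pages 1844--1860, 2019.

\bibitem[PT26]{PT26}
M.~Parter and E.~Tzalik.
Deterministic fault-tolerant connectivity oracles with subquadratic space.
arXiv:2611.06857, 2026.

\bibitem[Rob23]{Rob23}
P.~Robinson.
Distributed sketching lower bounds for $k$-edge connected spanning subgraphs, BFS trees, and LCL problems.
In \emph{DISC}, 2023.

\bibitem[RT25]{RT25}
P.~Robinson and M.~M. Tan.
Deterministic lower bounds for $k$-edge connectivity in the distributed sketching model.
arXiv:2507.11257, 2025. Also in \emph{PODS}, 2026.

\bibitem[RT26]{RT26}
P.~Robinson and M.~M. Tan.
Polynomial lower bounds for distributed graph sketching with tiny error: Connectivity and spanning tree construction.
arXiv:2609.05795, 2026.

\bibitem[Ste78]{Ste78}
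J.~M. Steele.
Existence of submatrices with all possible columns.
\emph{Journal of Combinatorial Theory, Series A}, 24(1):84--88, 1978.

\bibitem[Yu21]{Yu21}
H.~Yu.
Tight distributed sketching lower bound for connectivity.
In \emph{SODA}, pages 1856--1873, 2021.

\end{thebibliography}
\end{document}
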